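\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbb Z}\newcommand{\cc}{\mathrm c}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}\newcommand{\Rep}{\operatorname{Rep}}
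\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vect}{\mathrm{Vec}}

\title{On the mixed-state phases of boundary states of string-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A unitary fusion category acting on a ring of spins determines a matrix product density operator, which is a renormalization fixed point and describes the boundary of a string-net state.
We prove that a short circuit of local channels converts one such state into another precisely when there is a tensor functor between the symmetry categories, in the opposite direction.
When the functor exists, depth five gives an exact conversion.
Otherwise, even an approximate conversion needs linear depth.
The phases of these states therefore correspond to the fusion categories whose tensor endofunctors are all equivalences.
\end{abstract}
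\maketitle
\tableofcontents

\section{Introduction}

Two mixed states on a lattice are said to be in the same phase when each can be turned into the other by a short local noisy evolution~\cite{CP}.
Since channels are irreversible, the underlying structure is a preorder on states.
It is nontrivial already in one dimension, where pure gapped ground states form a single phase~\cite{DFC}.

The natural test cases are the renormalization fixed points among matrix product density operators, introduced by Cirac, P\'erez-Garc\'ia, Schuch, and Verstraete~\cite{CPSV}.
The main examples are the boundary states of two-dimensional string-net models.
Such a state $\rho_N(\cD,\cM)$ is built from a unitary fusion category $\cD$ and an indecomposable module category $\cM$.
The category acts on a ring of $N$ sites by matrix product operators, and the state is the projection onto the invariant vectors, up to on-site weights.

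Ruiz-de-Alarc\'on, Garre-Rubio, Moln\'ar, and P\'erez-Garc\'ia~\cite{RGMP} constructed these states from C$^*$-weak Hopf algebras and took up their classification.
They proved that the states coming from Hopf algebras are in the trivial phase, and left the general classification open.
Later, Lessa, Cheng, and Wang~\cite{LCW} showed that an anomalous strong group symmetry prevents preparation from a product state.
Sun~\cite{Sun} found such an obstruction for non-invertible symmetries, in a translation invariant tensor network setting.
These results compare a state with the trivial one.
As far as we know, the following questions have had no general answer.
\begin{enumerate}
\item When can $\rho_N(\cD,\cM)$ be converted into $\rho_N(\cE,\cM')$?
\item What is a complete invariant for the phases of these states?
\item Do the answers change if we allow small errors, growing depth, and circuits without translation invariance?
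\end{enumerate}
We answer all three.
No symmetry is imposed on the circuits, and their ancillas may have any finite dimension.

Our starting point is an idea of Hataishi, Jaklitsch, Jones, and Yamashita~\cite{HJJY}.
They cut an abstract spin chain at a point, form a category of modules over the half-line algebra, and restrict DHR bimodules to it.
This produces a functor into the Drinfeld center of the half-line category.

We apply this to a purification of $\rho_N(\cD,\cM)$, in which the purifying system is an abstract spin chain for the Morita dual $\cC$ of $\cD$.
The resulting half-line category is a copy of $\cM$.
A circuit on the physical sites does not change it as a $\cC$-module category.
If the output has a strong $\cE$-symmetry, then $\cE$ also acts on the half-line category, and it commutes with $\cC$ because the two act on different systems.
Hence $\cE$ maps to the commutant of $\cC$, which is $\cD$.
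We run this argument in an ultraproduct, so that it tolerates errors and unbounded local dimensions.

For the converse, we insert a random duality wall at every bond and discard the multiplicity spaces.
This erases everything about a symmetric state except its symmetry.

Let us call a unitary fusion category a \emph{core} if all its unitary tensor endofunctors are equivalences, following the terminology for graphs~\cite{HN}.

\begin{theorem}\label{thm:main}
Let $\cD$ and $\cE$ be unitary fusion categories, with indecomposable module categories $\cM$ and $\cM'$.
\begin{enumerate}
\item If there is a unitary tensor functor $\cE\to\cD$, then for every $N\ge3$ a circuit of depth five maps $\rho_N(\cD,\cM)$ exactly to $\rho_N(\cE,\cM')$.
\item If there is none, then for every $\cE$-chain there is $\varepsilon>0$ with the following property.
No circuit of depth at most $\varepsilon N$ brings $\rho_N(\cD,\cM)$ within trace distance $\varepsilon$ of any strongly symmetric state of that chain.
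In particular, this applies to $\rho_N(\cE,\cM')$.
\item The phases of the families $\rho_N(\cD,\cM)$ are in bijection with the equivalence classes of cores.
\end{enumerate}
\end{theorem}

The answer differs from what holography might suggest: the bulk topological order $\mathcal Z(\cD)$ neither determines the phase nor is determined by it.
We also find that one copy of a boundary state can be converted into two copies exactly when its core admits a braiding.
We do not classify fixed points with other boundary conditions, such as those carrying nontrivial flux, and our $\varepsilon$ is not explicit.

Several ingredients have precedents.
Pulling strong symmetries back through a channel is used in two dimensions by Ellison and Cheng~\cite{EC}, and Ogata~\cite{Oga} proves a related monotonicity for superselection sectors.
The link between symmetric pure states and module categories appears in~\cite{TW,GLM,EJ}.
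The boundary conditions of fixed-point chains are identified with a module category in~\cite{MYL}, and we prove an ultraproduct version of this.
Local insertion of duality walls is used in~\cite{LDWV}.

The paper is organized as follows.
In Section~\ref{sec:chains}, we define the chains, states, and circuits.
In Section~\ref{sec:circuit}, we construct the converting circuit and the purification.
In Section~\ref{sec:half}, we obtain a tensor functor from the half-line category.
In Section~\ref{sec:class}, we complete the classification and look at examples.

\section{Symmetric chains}\label{sec:chains}

\subsection{Module categories}

Let $\cE$ be a unitary fusion category, and put $D=\sum_{e\in\Irr\cE}d_e^2$.
Module categories are nonzero, unitary, finitely semisimple right modules, and all functors are unitary.

Take finitely many indecomposable module categories $\cM_a$, including $\cM_*=\cE$.
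The categories $\cC_{ab}$ of module functors $\cM_b\to\cM_a$ form a rigid C$^*$-$2$-category, with $\cC_{a*}=\cM_a$ and $\cC_{**}=\cE$.
We treat it as strict and write products of objects by juxtaposition.
Let $R_Y\colon1\to Y\bar Y$ be the standard solutions of the conjugate equations, and $\Tr$ the associated trace.
We use the following standard facts~\cite{LR,Mug,EGNO}.
\begin{itemize}
\item Closed diagrams are invariant under isotopy on the sphere, and Frobenius reciprocity preserves the inner product $\Tr(\alpha^*\alpha')$.
\item We have $\sum_{Y\in\Irr\cC_{ab}}d_Y^2=D$ for all $a,b$.
\item Right multiplication identifies the $\cC_{aa}$-module endofunctors of $\cM_a$ with $\cE$, with the tensor product reversed.
\end{itemize}
For simple $n$, we give $\Hom(n,W)$ the inner product defined by $\zeta^*\zeta'=\langle\zeta,\zeta'\rangle1_n$.
Its unit vectors are the isometries.

\subsection{Strong symmetry}

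An \emph{$\cE$-chain} is a module category $\cN=\bigoplus_a\cM_a$ with a module endofunctor $Z$.
Its site space is
\[
V=\bigoplus_{n,n'\in\Irr\cN}\Hom(n,Zn').
\]
Concatenation identifies the subspace of $V^{\otimes N}$ on which neighboring labels match around the ring with
$\cH_N=\bigoplus_n\Hom(n,Z^Nn)$.
The symmetry operators vanish on $\cH_N^\perp$.
On $\zeta\in\Hom(n,Z^Nn)$ they are given by
\[
O_e\zeta=\sum_{n'}\sum_u(1\otimes u^*)(\zeta\otimes1_e)u,
\]
where $u$ runs over an orthonormal basis of $\Hom(n',ne)$.
These are the usual matrix product operators of an anyon chain~\cite{AFM}.
A density matrix $\sigma$ on $V^{\otimes N}$ is \emph{strongly symmetric} if $O_e\sigma=d_e\sigma$ for all $e$.

Let $\Hom(1,Z^N)=\bigoplus_a\Hom(1_a,Z^N)$ be the Hilbert space of module natural transformations.
We put
\[
\iota\colon\Hom(1,Z^N)\to\cH_N,\quad\iota f=\sum_nd_n\,f\otimes1_n,
\qquad\Omega=\frac1D\sum_{e\in\Irr\cE}d_eO_e.
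\]

\begin{lemma}\label{lem:iota}
We have $\iota^*\iota=D$ and $\Omega=D^{-1}\iota\iota^*$.
A state $\sigma$ is strongly symmetric if and only if $\tr(\Omega\sigma)=1$.
\end{lemma}

\begin{proof}
The first identity follows from $\sum_{n\in\Irr\cM_a}d_n^2=D$.
For $\zeta\in\Hom(n,Z^Nn)$, the vector $\iota^*\zeta$ is the partial trace $(1\otimes R_n^*)(\zeta\otimes1)R_n$.
Orthonormal bases of $\Hom(n',ne)$ and $\Hom(e,\bar nn')$ correspond through
\[
u=(d_{n'}/d_e)^{1/2}(1_n\otimes\gamma^*)(R_n\otimes1_{n'}).
\]
Since $\sum_{e,\gamma}\gamma\gamma^*=1$, the $n'$-component of $\sum_ed_eO_e\zeta$ is $d_{n'}\,\iota^*\zeta\otimes1_{n'}$.
This is the second identity.
Finally, Frobenius reciprocity gives
\begin{equation}\label{eq:PF}
\sum_nd_n\dim\Hom(n',ne)=d_ed_{n'}.
\end{equation}
Hence $O_e\iota=d_e\iota$, and the last claim follows.
\end{proof}

If $\zeta$ is the concatenation of $\zeta_i\in\Hom(n_i,Zn_{i+1})$, we have
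\begin{equation}\label{eq:wheel}
\langle\zeta_1\otimes\dots\otimes\zeta_N,\iota f\rangle=\Tr(\zeta^*(f\otimes1_{n_1})).
\end{equation}
The right hand side is a diagram in the shape of a wheel with hub $f$.
Thus, rotating the sites corresponds to rotating the legs of $f$.
The same holds if $Z^N$ is replaced by any cyclically composable word of module functors.

A \emph{path operator} on $\ell$ consecutive sites is an element of $\bigoplus_{n,n'}B(\Hom(n,Z^\ell n'))$.
Equivalently, it is a family $T_W\in\End(Z^\ell W)$ that is natural in $W\in\cN$, with no condition on the $\cE$-action.
The formula
\[
\Phi_e(T)_W=d_e^{-1}(1\otimes R_e^*)(T_{We}\otimes1_{\bar e})(1\otimes R_e)
\]
defines a unital completely positive map on the path operators on these sites.

\begin{lemma}\label{lem:inv}
For a path operator $T$ on an interval in $\{1,\dots,N\}$, we have $\Omega\Phi_e(T)\Omega=\Omega T\Omega$.
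\end{lemma}

\begin{proof}
Tensoring with identities commutes with $\Phi_e$, so we may assume $\ell=N$.
Fix $f,f'\in\Hom(1,Z^N)$ and put $\tau(W)=\Tr((f^*\otimes1_W)T_W(f'\otimes1_W))$.
This is additive in $W$, and
\[
\langle\iota f,T\iota f'\rangle=\sum_nd_n\tau(n),\qquad
\langle\iota f,\Phi_e(T)\iota f'\rangle=d_e^{-1}\sum_nd_n\tau(ne).
\]
These agree by~\eqref{eq:PF}.
\end{proof}

\subsection{Boundary states and circuits}

Let $\cM=\cM_b$ be indecomposable.
We put $\cC=\cC_{bb}$ and $X=\bigoplus_{x\in\Irr\cC}x$.
The site space of the chain $(\cM,X)$ is $\bigoplus_xV_x$, with $V_x=\bigoplus_{m,m'}\Hom(m,xm')$.
Let $\mathsf d$ act on $V_x$ by the scalar $d_x$.

\begin{definition}
The \emph{boundary state} of $(\cE,\cM)$ is
$\rho_N(\cE,\cM)=D^{1-N}\,\mathsf d^{\otimes N}\,\Omega$.
\end{definition}

The operator $\Omega$ preserves the labels $x_1,\dots,x_N$, so $\rho_N$ is positive and strongly symmetric.
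Its normalization will follow from Proposition~\ref{prop:universal}.
This is the path basis form of the fixed point that~\cite{RGMP} attaches to the canonical regular element of a weak Hopf algebra.
We will not need that description.

A \emph{circuit of depth $\kappa\ge1$} is a composition of $\kappa$ layers.
Each layer is a tensor product of channels on single sites and on disjoint pairs of neighboring sites.
The channels may change the site spaces, which can have any finite dimension.

For families of states, we write $\rho\to\sigma$ if there are circuits of depth $o(N)$ that map $\rho_N$ to within trace distance $o(1)$ of $\sigma_N$.
The families are \emph{in the same phase} if $\rho\to\sigma$ and $\sigma\to\rho$.

\section{Circuits from duality walls}\label{sec:circuit}

Fix an $\cE$-chain $(\cN,Z)$, with $\cN=\bigoplus_a\cM_a$, and an indecomposable $\cM=\cM_b$.
Let $\bY\colon\cM\to\cN$ be the direct sum of all $Y\in\bigcup_a\Irr\cC_{ab}$.
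Then
\[
r=\sum_Y(d_Y/D)^{1/2}R_Y\colon1\to\bY\bar\bY
\]
is an isometry.
Given $f\in\Hom(1,Z^N)$, we insert $r$ in front of each $Z$ and rotate the first $\bY$ to the end.
This gives
\[
\tilde f\in\Hom\bigl(1_b,(\bar\bY Z\bY)^N\bigr).
\]
It is supported on the summands $(\bar Y_1ZY_2)(\bar Y_2ZY_3)\cdots(\bar Y_NZY_1)$.

For $x_i\in\Irr\cC$, let $\alpha_i\colon x_i\to\bar Y_iZY_{i+1}$ be isometries, and put $\alpha=\alpha_1\otimes\dots\otimes\alpha_N$.
The Frobenius mate of $\alpha_i$ is $(d_{x_i}/d_{Y_i})^{1/2}\beta_i$ for an isometry $\beta_i\colon Y_i\to ZY_{i+1}\bar x_i$.
Concatenating the $\beta_i$, we get $\beta\colon Y_1\to Z^NY_1\bar x_N\cdots\bar x_1$.

\begin{lemma}\label{lem:coeff}
For $g\in\Hom(1_b,x_1\cdots x_N)$, with conjugate $\bar g\colon1_b\to\bar x_N\cdots\bar x_1$, we have
\[
\langle\alpha g,\tilde f\rangle=\prod_i(d_{x_i}/D)^{1/2}\,\Tr\bigl(\beta^*(f\otimes1_{Y_1}\otimes\bar g)\bigr).
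\]
\end{lemma}

\begin{proof}
Both sides are multiples of the same spherical diagram.
It has $f$ and $g^*$ at the poles, and an equator labeled by the $Y_i$ that passes through the vertices $\alpha_i^*$.
The copies of $r$ contribute $\prod_i(d_{Y_i}/D)^{1/2}$, and passing to the $\beta_i$ contributes $\prod_i(d_{x_i}/d_{Y_i})^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:universal}
For $N\ge3$, there is a circuit of depth five that maps every strongly symmetric state of $(\cN,Z)$ to $\rho_N(\cE,\cM)$.
\end{proposition}

\begin{proof}
In the first layer, a site with left label $n$ creates two registers in the unit vector
\[
r\otimes1_n\in\Hom(n,\bY\bar\bY n)=\bigoplus_m\Hom(n,\bY m)\otimes\Hom(m,\bar\bY n).
\]
In the next three layers, every site passes its $\bY$-register to its left neighbor.
Each site now holds three registers, whose subspace with matching labels is
\[
\bigoplus_{m,m'}\Hom(m,\bar\bY Z\bY m')=\bigoplus_x\Hom(x,\bar\bY Z\bY)\otimes V_x.
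\]
The last layer traces out $\bigoplus_x\Hom(x,\bar\bY Z\bY)$, and outputs a fixed state on the complement of this subspace.

By Lemma~\ref{lem:iota}, it is enough to treat an input vector $D^{-1/2}\iota f$ with $\|f\|=1$.
By~\eqref{eq:wheel}, the first four layers map it to $D^{-1/2}\iota\tilde f$.
Write $\tilde f=\sum_\alpha\alpha g_\alpha$, where the $\alpha_i$ run over orthonormal bases.
The output is then $D^{-1}\sum_\alpha|\iota g_\alpha\rangle\langle\iota g_\alpha|$, and it is block diagonal in $(x_1,\dots,x_N)$.

Fix the $x_i$ and $Y_1\in\Irr\cC_{ab}$.
As the other $Y_i$ and the $\alpha_i$ vary, $\beta$ runs over an orthonormal basis of $\Hom(Y_1,Z^NY_1\bar x_N\cdots\bar x_1)$.
Lemma~\ref{lem:coeff} and Parseval's identity give
\[
\sum_\alpha|\langle g,g_\alpha\rangle|^2
=\prod_i\frac{d_{x_i}}D\sum_a\sum_{Y_1\in\Irr\cC_{ab}}d_{Y_1}^2\|f_a\|^2\|g\|^2
=D^{1-N}\prod_id_{x_i}\,\|g\|^2.
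\]
Thus the output is $D^{1-N}\mathsf d^{\otimes N}\Omega$.
\end{proof}

The same computation gives a purification.
Put $M=\bigoplus_{m\in\Irr\cM}m$.
Let $\cC^\cc_{ab}$ be the complex conjugate $2$-category, which has the same objects and the conjugate morphism spaces.

\begin{proposition}\label{prop:purif}
In the conjugate $2$-category, there are isometries
\[
r\colon1_*\to\bar MM,\qquad r'\colon1_b\to M\bar M,\qquad s\colon M\bar M\to V\otimes X,
\]
where $V$ is the site space of $(\cM,X)$, such that
\[
\Psi=s^{\otimes N}(1_M\otimes r^{\otimes(N-1)}\otimes1_{\bar M})\,r'\in V^{\otimes N}\otimes\cC^\cc(1,X^N)
\]
is a purification of $\rho_N(\cE,\cM)$.
\end{proposition}

\begin{proof}
Take $\cN=\cE$, $Z=1$, and $f=1$.
Then $\bY=\bar M$ and $\tilde f=(1\otimes r^{\otimes(N-1)}\otimes1)r'$, where $r'$ is the rotation of $r$.
For $Y_i=\bar m_i$, the conjugate of $\beta_i$ is an isometry $\zeta_i\colon m_i\to x_im_{i+1}$.
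The assignment $\alpha_i\mapsto\zeta_i$ is an antiunitary map $\Hom(x,M\bar M)\to V_x$.
In the conjugate category it therefore defines an isometry
$s\colon M\bar M\cong\bigoplus_xV_x\otimes x\subset V\otimes X$.

By Lemma~\ref{lem:coeff} and~\eqref{eq:wheel}, the complex conjugate of $\langle\alpha g,\tilde f\rangle$ is
$\prod_i(d_{x_i}/D)^{1/2}\langle\zeta_1\otimes\dots\otimes\zeta_N,\iota g\rangle$.
Hence
\[
\Psi=\sum_{x_1,\dots,x_N}\prod_i(d_{x_i}/D)^{1/2}\sum_g\iota g\otimes g^\cc,
\]
where $g$ runs over an orthonormal basis of $\Hom(1,x_1\cdots x_N)$.
The claim follows from Lemma~\ref{lem:iota}.
\end{proof}

\section{Half-line categories}\label{sec:half}

Our goal in this section is the following.

\begin{theorem}\label{thm:functor}
Let $\cM$ be an indecomposable $\cD$-module category, and $(\cN,Z)$ an $\cE$-chain.
Suppose that circuits of depth $\kappa_j$ map $\rho_{N_j}(\cD,\cM)$ to states $\sigma_j$ of this chain, with $\kappa_j/N_j\to0$ and $\tr(\Omega\sigma_j)\to1$.
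Then there is a unitary tensor functor $\cE\to\cD$.
\end{theorem}

\subsection{General setting}

We fix a free ultrafilter $\cU$ and usually drop the index $j$.
Ultraproducts of C$^*$-algebras, morphism spaces, and Hilbert spaces are denoted by $\prod_\cU$.
The objects $M$ and $X$, and the maps $r$ and $s$, are those of Proposition~\ref{prop:purif} for $(\cD,\cM)$.
They live in the conjugate $2$-category.

By Stinespring dilation and padding, each circuit has the following form.
We embed every site into a space $L=V_{\mathrm{out}}\otimes V_{\mathrm{env}}$, apply a unitary circuit $U$ of depth $\kappa$, and trace out the factors $V_{\mathrm{env}}$.
Here $V_{\mathrm{out}}$ is the site space of $(\cN,Z)$, and $L$ depends on $j$.
Put $S=L\otimes X$ and regard $s$ as an isometry $M\bar M\to S$.
Then
\[
\Theta=U\Psi\in\Hom(1,S^N)
\]
purifies $\sigma_j$.

We cut the ring between the sites $N$ and $1$, and refer to the last $k\kappa$ sites as \emph{level $k$}.
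An operator is \emph{supported beyond level $k$} if it acts trivially on these sites.
Let $\cB$ be the C$^*$-category with objects $Y\in\cC^\cc$ and morphism spaces
\[
\cB(Y,Y')=\varinjlim_k\cB_k(Y,Y'),\qquad
\cB_k(Y,Y')=\prod\nolimits_\cU\Hom(S^{k\kappa}Y,S^{k\kappa}Y'),
\]
where the connecting maps add sites on the left.
The half-line algebra is $B=\cB(1,1)$.
The vectors $\Theta$ define a state $\omega$ on $B$.

A representation of a C$^*$-category is a $*$-functor to Hilbert spaces.
By the GNS construction, two irreducible representations that share a vector state at some object are equivalent~\cite{GLR}.
Since $\cC^\cc$ acts on $\cB$ from the right, it acts on $\Rep\cB$ from the left by
\[
(Y'\triangleright\lambda)(Y)=\lambda(YY').
\]

\subsection{Recognition of the module category}

For $\ell\ge1$, consider the isometries
\[
s_\ell=s^{\otimes\ell}(1_M\otimes r^{\otimes(\ell-1)}\otimes1_{\bar M})\colon M\bar M\to S^\ell,
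\qquad
w_\ell=(1_{\bar M}\otimes s_\ell)(r\otimes1_{\bar M})\colon\bar M\to\bar MS^\ell,
\]
and put $w_0=1$.
They satisfy
\begin{equation}\label{eq:sw}
s_{\ell+\ell'}=(s_\ell\otimes1)(1_M\otimes w_{\ell'}),\qquad w_{\ell+\ell'}=(w_\ell\otimes1)w_{\ell'}.
\end{equation}
The vector $\Psi$ is fixed by the projection $s_\ell s_\ell^*$ on any interval in $\{1,\dots,N\}$.
Let $p_{k,k'}\in B$ be this projection for the sites between the levels $k$ and $k'>k$.
We say that a state $\phi$ on $B$ is \emph{vacuum beyond level $k$} if $\phi(p_{k,k'})=1$ for all $k'>k$.

Put $\cA_k=\prod_\cU\End(\bar MS^{k\kappa})$.
We define a $*$-homomorphism $\theta_k\colon\cA_k\to B$ and a unital completely positive map $E_k\colon B\to\cA_k$ by
\[
\theta_k(t)=(s_\kappa\otimes1)(1_M\otimes t)(s_\kappa^*\otimes1),\qquad
E_k(T)=(w\otimes1)^*(1_{\bar M}\otimes T)(w\otimes1).
\]
Here $T$ is of level $k'\ge k$ and $w=w_{(k'-k)\kappa}$.
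By~\eqref{eq:sw}, $E_k$ is well defined.
A direct computation gives $(1_{\bar M}\otimes\theta_k(t))(w_\kappa\otimes1)=(w_\kappa\otimes1)t$, hence $E_k\theta_k=\mathrm{id}$.

\begin{lemma}\label{lem:vacuum}
If $\phi$ is vacuum beyond level $k$, then $\phi=\phi\circ\theta_k\circ E_k$.
All such states agree on the elements supported beyond level $k+1$.
\end{lemma}

\begin{proof}
Let $T$ be of level $k'>k$, and take $k''>k'$.
With $p=p_{k,k''}$ and $\ell=(k''-k)\kappa$, the first identity in~\eqref{eq:sw} gives
\[
pTp=(s_\ell\otimes1)(1_M\otimes E_k(T))(s_\ell^*\otimes1).
\]
Applying this also to $\theta_kE_k(T)$, we get $pTp=p\,\theta_kE_k(T)\,p$.
Since $\phi(p)=1$, the first claim follows.

If $T$ is supported beyond level $k+1$, then $E_{k+1}(T)=t\otimes1$ with $t\in\prod_\cU\End(\bar M)$.
Thus $E_k(T)$ is the scalar $r^*(t\otimes1_M)r$.
\end{proof}

For $K\in\cM^\cc$, let $\lambda_K(Y)$ be the Hilbert space inductive limit of
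\[
\prod\nolimits_\cU\Hom(1,\bar MS^{k\kappa}YK)
\]
along the isometries $w_\kappa\otimes1$.
A morphism $T$ of $\cB$ acts by $1_{\bar M}\otimes T\otimes1_K$.
We have $\lambda_{YK}=Y\triangleright\lambda_K$, so $K\mapsto\lambda_K$ is a $\cC^\cc$-module functor.
Unit vectors of level $k$ in $\lambda_K(1)$ define states that are vacuum beyond level $k$.

All levels embed compatibly in the single ultraproduct $\prod_\cU\Hom(1,\bar MS^{\lfloor N/2\rfloor}YK)$.
In particular, every vector of $\lambda_K(Y)$ is represented by a sequence of vectors.

\begin{proposition}\label{prop:recog}
The representations $\lambda_m$ for $m\in\Irr\cM$ are irreducible and mutually inequivalent.
Suppose that a pure state $\phi$ on $B$ is vacuum beyond level $k$, and that $\phi\circ\theta_k$ is an ultralimit of states.
Then $\phi$ is a vector state of some $\lambda_m$.
\end{proposition}

\begin{proof}
The formula for $\theta_k(t)$ makes sense for $t\in\prod_\cU\End(\bar MS^{k\kappa}Y)$, and $\theta_k(t)$ acts as $t$ on vectors of level $k$.
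The spaces $\Hom(1,\bar MS^{k\kappa}Ym)\cong\Hom(\bar m,\bar MS^{k\kappa}Y)$ are the inequivalent irreducible modules of $\End(\bar MS^{k\kappa}Y)$.
Using rank one operators at each $j$, we can thus map any unit vector of level $k$ in $\lambda_m(Y)$ to any other one, while annihilating level $k$ in $\lambda_{m'}(Y)$ for $m'\ne m$.
The operator that does this has norm one.
Vectors of finite level are dense, so the first claim follows.

For the second, put $\psi=\phi\circ\theta_k=\lim_\cU\psi_j$.
We have $\phi=\psi\circ E_k$ and $E_k\theta_k=\mathrm{id}$, so $\psi$ is pure.
Write $\psi_j$ as a convex combination of mutually orthogonal pure states.

Suppose that the largest weight does not tend to $1$.
Then suitable sums of the support projections give a projection $q\in\cA_k$ with $0<\psi(q)<1$ and
\[
\psi=\psi(q\,\cdot\,q)+\psi((1-q)\,\cdot\,(1-q)).
\]
This contradicts purity, so we may take each $\psi_j$ pure.
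It is then given by a unit vector in $\Hom(1,\bar MS^{k\kappa}m)$, and $m$ is constant along $\cU$.
These vectors implement $\psi\circ E_k$ in $\lambda_m$.
\end{proof}

Let $U_0$ be the circuit obtained from $U$ by deleting the gates across the cut, and put
\[
\eta(T)=U_0^*TU_0.
\]
Both $\eta$ and $\eta^{-1}$ move supports by at most one level.
Thus $\eta$ is an automorphism of $\cB$, and it commutes with the action of $\cC^\cc$.

Conjugation by $U$ and by $U_0$ agree on operators separated from the cut by at least $\kappa$ sites.
Hence $U_0^*\Theta$ is fixed by $s_\ell s_\ell^*$ on any such interval, and $\omega\circ\eta^{-1}$ is vacuum beyond level $1$.

\subsection{Restriction to paths}

The category $\cE$ acts only where the labels of the output sites match.
Let $\cP$ be the C$^*$-category with objects $(W,Y)\in\cN\times\cC^\cc$, whose morphism spaces are the inductive limits over $k$ of
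\[
\prod\nolimits_\cU\ \cN(Z^{k\kappa}W,Z^{k\kappa}W')\otimes B(V_{\mathrm{env}}^{\otimes k\kappa})\otimes\cC^\cc(X^{k\kappa}Y,X^{k\kappa}Y').
\]
It carries commuting right actions of $\cE$ and $\cC^\cc$.
Hence $\Rep\cP$ carries commuting left actions, with
\[
(e\triangleright\mu)(W,Y)=\mu(We,Y).
\]

Put $W_0=\bigoplus_{n\in\Irr\cN}n$, and let $\cP_0$ be the full subcategory on the objects $(W_0,Y)$.
Every $W$ is a summand of a multiple of $W_0$, so restriction is an equivalence $\Rep\cP\simeq\Rep\cP_0$ of $\cC^\cc$-module categories.

Let $P_k\in B$ be the projection onto matching labels within level $k$.
The morphisms of level $k$ in $\cP_0$ are those morphisms of $\cB_k$ that are supported under $P_k$ and preserve the leftmost label.
The connecting map is multiplication by $P_{k+1}$.
Thus
\[
c(T)=P_{k+1}TP_{k+1}\qquad(T\in\cB_k)
\]
defines a unital completely positive map $c\colon\cB\to\cP_0$, which is the identity on the morphisms just described.

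For $K\in\cM^\cc$, let $P$ be the strong limit of the projections $\lambda_K(\eta(P_k))$.
We define a representation $G(K)$ of $\cP_0$, hence of $\cP$, by
\[
G(K)(W_0,Y)=P\lambda_K(Y),\qquad G(K)(c(T))=P\lambda_K(\eta(T))P.
\]

\begin{proposition}\label{prop:G}
The $\cC^\cc$-module functor $G\colon\cM^\cc\to\Rep\cP$ is fully faithful.
There are $m\in\Irr\cM$ and a unit vector $\xi\in G(m)(W_0,1)$ such that
\[
\langle\xi,G(m)(c(T))\xi\rangle=\omega(T)
\]
for all $T\in B$ supported beyond level $3$.
\end{proposition}

\begin{proof}
Let $P'$ be the projection onto matching labels on the last $\lfloor N/2\rfloor$ sites.
We have $\langle\Theta,P'\Theta\rangle\ge\tr(\Omega\sigma_j)$.
The computation in Lemma~\ref{lem:vacuum} is an identity at each $j$, and for large $j$ it applies to $\eta(P')$ and the vector $U_0^*\Theta$.
It gives
\[
\langle\Theta,P'\Theta\rangle=\psi_j(E_1(\eta(P')))
\]
for a state $\psi_j$ on $\End(\bar MS^\kappa)$.

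Some pure state gives at least the same value.
These pure states define a unit vector $\xi$ of level $1$ in some $\lambda_m(1)$.
For each $k$ we eventually have $P'\le P_k$, so $P\xi=\xi$.
Both the state of $\xi$ and $\omega\circ\eta^{-1}$ are vacuum beyond level $1$.
If $T$ is supported beyond level $3$, then $\eta(T)$ is supported beyond level $2$, so Lemma~\ref{lem:vacuum} gives the stated formula.

By Proposition~\ref{prop:recog}, the algebra $\cB(Y,Y)$ is weakly dense in $\bigoplus_{m'}B(\lambda_{m'}(Y))$.
Compressing by $P$, we see that the nonzero $G(m')$ are irreducible and mutually inequivalent.
Finally, for each $m'$ there is $Y$ such that $m$ is a summand of $Ym'$.
Thus $G(m)\ne0$ implies $G(m')\ne0$.
\end{proof}

\subsection{Action of the symmetry}

From now on, a path operator may also act on the environment and on the purifying sites in its support.
We extend $\Phi_e$ by the identity on these factors.
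A bounded sequence $T$ of path operators, supported between two fixed levels, defines an element of $B$.
It also defines endomorphisms $T_W$ of the objects $(W,1)$ of $\cP$, which are natural in $W$, and $T_{W_0}=c(T)$.
Since $\|\Theta-\Omega\Theta\|\to0$, Lemma~\ref{lem:inv} gives
\begin{equation}\label{eq:omega-inv}
\omega(\Phi_e(T))=\omega(T).
\end{equation}

\begin{proposition}\label{prop:stable}
The essential image of $G$ is stable under the action of $\cE$.
\end{proposition}

\begin{proof}
Take $m$ and $\xi$ as in Proposition~\ref{prop:G}, and put $\mu=G(m)$.
Every $G(m')$ is a summand of some $Y\triangleright\mu$, and the two actions commute.
It is therefore enough to consider $e\triangleright\mu$ for $e\in\Irr\cE$.

The normalized partial trace over $e$ is a state $\tr_e\colon\End(e\triangleright\mu)\to\End(\mu)=\mathbb C$.
It satisfies $t\le d_e^2\tr_e(t)$ for $t\ge0$, by the Pimsner--Popa inequality of~\cite{LR}.
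Hence $\End(e\triangleright\mu)$ is finite-dimensional.
Let $z$ be a minimal projection in it, and $\nu$ the corresponding irreducible summand.
We need to show that $\nu\simeq G(m')$ for some $m'$.

Consider the unit vector
\[
\xi_e=d_e^{-1/2}\mu(1\otimes R_{\bar e})\xi\in\mu(W_0\bar ee,1)=(e\triangleright\mu)(W_0\bar e,1).
\]
By the definition of the partial trace, $\|z\xi_e\|^2=\tr_e(z)>0$.
If $T$ is a path operator supported beyond level $3$, Proposition~\ref{prop:G} and~\eqref{eq:omega-inv} give
\begin{equation}\label{eq:twisted}
\langle\xi_e,(e\triangleright\mu)(T_{W_0\bar e})\xi_e\rangle
=\langle\xi,\mu(\Phi_{\bar e}(T)_{W_0})\xi\rangle=\omega(T).
\end{equation}

For $k>5$, the projection $1-\eta^{-1}(p_{5,k})$ is supported between the levels $4$ and $k+1$, and $\omega$ vanishes on it.
Compress it by the projection onto matching labels between the levels $3$ and $k+2$.
This gives a positive path operator $T^k$ such that
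\[
\omega(T^k)=0,\qquad T^k_{W_0}=1-c(\eta^{-1}(p_{5,k})).
\]
Here we used that $\omega(P_{k'})=1$ for all $k'$.
By~\eqref{eq:twisted}, every $T^k$ annihilates $\xi_e$, hence also $z\xi_e$.

Some morphism $W_0\bar e\to W_0$ of $\cN$ does not annihilate $z\xi_e$.
By naturality of the $T^k$, we obtain a unit vector in $\nu(W_0,1)$ that is annihilated by all of them.
Let $\phi$ be its vector state, which is pure.
Then
\[
\phi'=\phi\circ c\circ\eta^{-1}
\]
is a state on $B$ that is vacuum beyond level $5$.

Let us check the other hypotheses of Proposition~\ref{prop:recog} for $\phi'$.
A positive functional dominated by $\phi\circ c$ vanishes on every $1-P_k$.
It therefore factors through $c$, and is a multiple of $\phi\circ c$ by the purity of $\phi$.
Thus $\phi'$ is pure.
Next, $\nu(W_0,1)\subset\mu(W_0e,1)$ is a subspace of a finite multiple of $\lambda_m(1)$.
Our vector is thus represented by a sequence of vectors.
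All the maps applied to $\cA_5$ are defined separately at each $j$, so $\phi'\circ\theta_5$ is an ultralimit of states.

It follows that $\phi\circ c$ is a vector state of some $\lambda_{m'}\circ\eta$.
The vector is fixed by $P$, because $\phi(c(P_k))=1$ for all $k$.
Thus $\phi$ is a vector state of both $\nu$ and $G(m')$, and these are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functor}]
By Propositions~\ref{prop:G} and~\ref{prop:stable}, the category $\cE$ acts on $\cM^\cc$ by $\cC^\cc$-module functors.
This is a unitary tensor functor from $\cE$ to $\cD^\cc$ with its tensor product reversed.
The conjugation functor $d\mapsto\bar d$ is antilinear and reverses tensor products, so it identifies the target with $\cD$.
\end{proof}

\section{Classification of phases}\label{sec:class}

\subsection{Cores}

Let us write $\cD\sim\cE$ if there are unitary tensor functors in both directions.

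\begin{lemma}\label{lem:core}
Every unitary fusion category $\cD$ satisfies $\cD\sim\cK$ for a core $\cK$, which is unique up to equivalence.
\end{lemma}

\begin{proof}
Among the fusion subcategories of $\cD$ that receive a unitary tensor functor from $\cD$, let $\cK$ be a minimal one.
Then $\cD\sim\cK$.
By minimality, the image of any unitary tensor endofunctor of $\cK$ generates $\cK$ under taking summands.
A tensor functor with this property between fusion categories of the same Frobenius--Perron dimension is an equivalence~\cite[Section~6.3]{EGNO}.
Thus $\cK$ is a core.

If two cores admit functors in both directions, both composites are equivalences.
Hence so are the functors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $F\colon\cE\to\cD$ is a unitary tensor functor.
Restricting along $F$, we regard the $\cD$-chain $(\cM,X)$ as an $\cE$-chain with the same site space.
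We have $O_e=O_{F(e)}$ and $d_e=d_{F(e)}$, so $\rho_N(\cD,\cM)$ is strongly $\cE$-symmetric.
Proposition~\ref{prop:universal}, which allows decomposable module categories, gives (1).

If the conclusion of (2) fails for $\varepsilon=1/j$ and every $j$, we get circuits with $\kappa_j\le N_j/j$ and $\tr(\Omega\sigma_j)\ge1-1/j$.
Theorem~\ref{thm:functor} then gives a functor $\cE\to\cD$, a contradiction.

By (1) and (2), the two boundary states are in the same phase if and only if $\cD\sim\cE$.
Lemma~\ref{lem:core} gives (3).
\end{proof}

In particular, the phase does not depend on $\cM$, and we write $\rho(\cD)$ for any of the corresponding families.
Exact circuits of bounded depth and approximate circuits of sublinear depth define the same preorder on these states.

\subsection{Consequences}

The state $\rho(\Vect)$ is trivial, and one layer turns it into any product state.
Taking $\cD=\Vect$, we get the following.

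\begin{corollary}
The state $\rho(\cE)$ is in the trivial phase if and only if $\cE$ has a unitary fiber functor.
If it has none, then on any $\cE$-chain, preparing a strongly symmetric state from a product state up to a sufficiently small constant error requires depth linear in $N$.
\end{corollary}

The `if' part recovers the theorem of~\cite{RGMP} on Hopf algebras.
Our next consequence has no analogue for reversible circuits.

\begin{corollary}
We have $\rho(\cD)\to\rho(\cD)\otimes\rho(\cD)$ if and only if the core of $\cD$ admits a unitary braiding.
\end{corollary}

\begin{proof}
We have $\rho_N(\cD,\cM)^{\otimes2}=\rho_N(\cD\boxtimes\cD,\cM\boxtimes\cM)$.
If $\cK$ is the core of $\cD$, the conversion therefore exists if and only if there is a unitary tensor functor $F\colon\cK\boxtimes\cK\to\cK$.
A unitary braiding makes the tensor product into such a functor.

Conversely, the restrictions of $F$ to the two factors are equivalences, since $\cK$ is a core.
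Precomposing with their inverses, we may identify both with the identity.
The unitaries
\[
F(x\boxtimes1)\otimes F(1\boxtimes y)\cong F(x\boxtimes y)\cong F(1\boxtimes y)\otimes F(x\boxtimes1)
\]
then form a braiding, by~\cite[Section~5]{JS}.
\end{proof}

\begin{example}
The Fibonacci and Ising categories are cores.
Indeed, tensor functors preserve dimensions, and the proper fusion subcategories of these two contain only objects of integer dimension.
Their boundary states lie in distinct nontrivial phases, and each can be converted into two copies of itself.
\end{example}

\begin{example}
For finite groups with $3$-cocycles, we have $\rho(\Vect_G^\omega)\to\rho(\Vect_H^\nu)$ if and only if $[\nu]=\varphi^*[\omega]$ for some homomorphism $\varphi\colon H\to G$.
For an odd prime $p$, the automorphisms of $\bZ/p$ act on $H^3(\bZ/p,\mathbb T)\cong\bZ/p$ by multiplication by squares.
Thus the $p-1$ nontrivial anomalies give exactly two phases.
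The corresponding categories are cores without a braiding, so these states cannot be duplicated.
\end{example}

\begin{example}
The category $\Vect_{\bZ/4}$ is Morita equivalent to $\Vect^\omega_{\bZ/2\times\bZ/2}$ for a nontrivial class $\omega$; see~\cite{Nai}.
The two have the same Drinfeld center, but only the first has a trivial boundary state.
On the other hand, $\rho(\Vect_G)$ is trivial for every finite group $G$, although the centers vary with $G$.
\end{example}

\end{document}
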